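\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\Hk}{\mathcal H}
\newcommand{\JI}{{\rm JI}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf A short proof of the hard edge expansions\\ for the classical Laguerre ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forrester, Rahman and Shen expanded the hard edge density of the Laguerre ensembles in inverse even powers of a shifted matrix size. With the help of computer algebra they found the second correction for unitary symmetry and the first correction for orthogonal and symplectic symmetry, and related the first correction to the limit by a differential operator. We derive these results by hand from two exact formulas, in which odd powers never appear. One is a loop integral for the unitary kernel. The other expresses the dilation derivative of the orthogonal and symplectic kernel as a single wedge product. The same formulas give the differential relation for the gap probability generating function, which in the orthogonal and symplectic cases had been obtained under an assumption.
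\end{abstract}

\section{Introduction}

\subsection{The Laguerre ensembles at the hard edge}

The squared singular values of a rectangular matrix with independent real, complex or quaternion Gaussian entries have, up to a change of scale, a joint density proportional to
\[
\prod_{l=1}^N w(x_l)\prod_{1\le j<k\le N}|x_k-x_j|^\beta,\qquad x_l>0,
\]
with $\beta=1,2,4$ respectively and $w$ a Laguerre weight \cite[Ch.~3]{Fo10}. These are the Laguerre orthogonal, unitary and symplectic ensembles (LOE, LUE, LSE). Throughout, $a>-1$ is a fixed real number, and the weight, the large parameter $\kappa$ and four constants are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c|c}
$\beta$ & $w(x)$ & $\kappa$ & $b$ & $d$ & $\nu$ & $c$\\ \hline
$1$ & $x^{(a-1)/2}e^{-x/2}$ & $N+(a-1)/2$ & $a^2-1$ & $8$ & $1$ & $1$\\
$2$ & $x^{a}e^{-x}$ & $N+a/2$ & $a^2$ & $4$ & -- & --\\
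$4$ & $x^{a+1}e^{-x}$ & $2N+(a+1)/2$ & $a^2-1$ & $8$ & $0$ & $1/2$
\end{tabular}
\end{center}
The hard edge variable is $y=4\kappa x$. We write $\rho_{(k)}$ for the $k$-point correlation function in this variable. The generating function of the probabilities of finding $0,1,2,\dots$ points in $(0,y)$ is
\begin{equation}\label{E}
\mathcal E(y;\xi)=1+\sum_{k\ge1}\frac{(-\xi)^k}{k!}\int_{(0,y)^k}\rho_{(k)}(y_1,\dots,y_k)\,dy_1\cdots dy_k .
\end{equation}

\subsection{Outline of some findings of Forrester, Rahman and Shen}

The large $N$ limits of these quantities are known from \cite{Fo93,FNH99}, and the correction of order $\kappa^{-2}$ for the LUE from \cite{FT19}. The paper \cite{FRS26} first reinterprets the soft edge expansions of Bornemann \cite{Bo24,Bo25}, which we do not revisit, and then establishes a hard edge counterpart. It is this counterpart, \cite[Props.~4.5, 4.9, 5.3, 5.5 and Cors.~4.7, 5.6]{FRS26}, that we take as its main theorem.

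To state it we need two operators. Put $\theta=y\,\partial_y$. We say that a function $G(y_1,\dots,y_k)$ has \emph{weight} $\omega$ when an increasing change of variables $\phi$ is taken to act on it by $G\mapsto G(\phi(y_1),\dots,\phi(y_k))\prod_i\phi'(y_i)^\omega$. The flows $y\mapsto e^\epsilon y$ and $y\mapsto y/(1-\epsilon y)$ then have the generators
\[
\Theta=\sum_i(\theta_i+\omega),\qquad X=\sum_i y_i(\theta_i+2\omega),\qquad \Theta X-X\Theta=X .
\]
Correlation functions have weight $1$, and $\mathcal E$ has weight $0$. Set
\begin{equation}\label{D}
\D=-\tfrac1{48}\bigl(X+2b\,\Theta+d\,\Theta(\Theta-1)\bigr).
\end{equation}
We abbreviate $J=J_a(\sqrt y)$, $J'=J_a'(\sqrt y)$ and $\JI=\nu-\int_0^{\sqrt y}J_a(t)\,dt$.

\begin{theorem}\label{T}
Let $\beta\in\{1,2,4\}$ and $a>-1$.

\noindent{\rm (i)} As $N\to\infty$,
\[
\rho_{(k)}\sim\sum_{j\ge0}\kappa^{-2j}\rho_{(k),j},\qquad \mathcal E\sim\sum_{j\ge0}\kappa^{-2j}\mathcal E_j .
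\]
For bounded $y_i,y,\xi$, the errors after $m$ terms are uniformly ${\rm O}\bigl(\kappa^{-2m}\prod_i y_i^{(a-1)/2}\bigr)$ and ${\rm O}(\kappa^{-2m})$.

\noindent{\rm (ii)} At distinct points $\rho_{(k),1}=\D\rho_{(k),0}$, and
\begin{equation}\label{E1}
\mathcal E_1=\D\mathcal E_0=-\tfrac1{48}\bigl((y^2+2by)\,\partial_y+d\,y^2\partial_y^2\bigr)\mathcal E_0 .
\end{equation}
{\rm (iii)} Write $r_j=\rho_{(1),j}$. For $\beta=2$,
\begin{align}
4r_0&=(1-a^2/y)J^2+J'^2,\qquad -192\,r_1=(2y+a^2)J^2+4\sqrt y\,JJ'+yJ'^2,\label{U01}\\
92160\,r_2&=\bigl(14a^2(a^2-4)+(96-18a^2)y-26y^2\bigr)J^2+\bigl(14(a^2-4)+6y\bigr)yJ'^2\nonumber\\
&\quad+\bigl(20a^4-128a^2+192+(20a^2-104)y+5y^2\bigr)\sqrt y\,JJ'.\label{U2}
\end{align}
For $\beta=1,4$,
\begin{align}
4r_0/c&=(1-a^2/y)J^2+J'^2+J\,\JI/\sqrt y,\label{O0}\\
384\,r_1/c&=(6-3y)J^2-2yJ'^2-4\sqrt y\,JJ'+(y-6b)J\,\JI/\sqrt y-(y+2b)J'\,\JI .\label{O1}
\end{align}
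\end{theorem}

For $\beta=1,4$, the paper \cite{FRS26} treats the density, and deduces \eqref{E1} on the assumption that some $\xi$-independent operator of second order maps $\mathcal E_0$ to $\mathcal E_1$. No such assumption is made here. Remark \ref{R} compares normalisations and records two corrections to the printed formulas.

The derivations in \cite{FRS26} expand Laguerre polynomials in $1/N$, re-expand in $1/\kappa$, and multiply out by computer algebra, whereupon the odd powers cancel. This is done for the LUE and the LOE, and the LSE is tied to the LOE through a fifth order differential equation. For $\beta=2$, \eqref{E1} is verified by a further machine calculation with Painlev\'e transcendents. Two later papers are related. In \cite{LMZ26}, Riemann--Hilbert analysis gives hard edge expansions to all orders for unitary ensembles with polynomial potentials, and \cite{FRS26b} treats the Jacobi ensembles.

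\subsection{Two exact formulas and summary of the proof}

For $\beta=2$, the Hille--Hardy formula gives a single integral \eqref{loop} for the kernel, whose integrand is even in $1/\kappa$. Each of its Taylor coefficients can be read off as a differential operator applied to the Bessel kernel (Section \ref{S2}). For $\beta=1,4$, applying $\Theta$ makes the sum for the Pfaffian kernel telescope to one wedge product \eqref{wedge}. The two ensembles differ there only in the constant $\nu$, and only one Laguerre polynomial has to be expanded (Section \ref{S3}). In all cases the dilation derivative of the limiting kernel has minimal rank, and this carries $\D$ from the kernel to $\mathcal E$ (Section \ref{S4}).

Several ingredients are borrowed. Recovering a kernel from the short time behaviour of a quantum propagator, which the Hille--Hardy sum is, is a method of \cite{DLMS15,LLMS18}. The expansion of one Laguerre polynomial in Bessel functions goes back to Tricomi and Buchholz (see \cite{DHM13}), and a loop integral is used for it in \cite{FT19}. The skew orthogonal functions are classical, and \eqref{wedge} is a relative of the closed form of their sum in \cite{AFNV00}. We use the normalisation of these functions from \cite{Bo25}, up to signs and a factor $2$. The idea that finite rank corrections to a kernel produce derivatives of the limit law is due to Bornemann \cite{Bo24}.

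\section{The LUE hard edge density}\label{S2}

\subsection{Previously established results}

Let $\varphi_j(x)=(j!/\Gamma(j+a+1))^{1/2}x^{a/2}e^{-x/2}L_j^{(a)}(x)$. Then $\rho_{(k)}=\det[K(y_i,y_j)]$, where
\[
K(y,z)=\frac1{4\kappa}\sum_{j=0}^{N-1}\varphi_j\Bigl(\frac y{4\kappa}\Bigr)\varphi_j\Bigl(\frac z{4\kappa}\Bigr)
\]
has weight $\frac12$. With $(F\otimes G)(y,z)=F(y)G(z)$, the limit of $K$ is the Bessel kernel \cite{Fo93}
\begin{equation}\label{K0}
K_0=\frac{J\otimes\theta J-\theta J\otimes J}{y-z},\qquad \Theta K_0=\tfrac14\,J\otimes J .
\end{equation}
The second equation follows from the first and Bessel's equation $\theta^2J=\frac14(a^2-y)J$. We also need the Hille--Hardy formula \cite[Eq.~(5.1.15)]{Sz75}: for $t>0$,
\begin{equation}\label{HH}
\sum_{j\ge0}\varphi_j(x)\varphi_j(x')e^{-(j+(a+1)/2)t}=\frac{e^{-\frac12(x+x')\coth(t/2)}}{2\sinh(t/2)}\,I_a\Bigl(\frac{\sqrt{xx'}}{\sinh(t/2)}\Bigr).
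\end{equation}

\subsection{A loop integral for the kernel}

We say that a family of entire functions has an \emph{even expansion} if it has an asymptotic expansion in powers of $\kappa^{-2}$, uniformly on compact sets. Such expansions can be multiplied and differentiated term by term.

Let $\Hk$ be the positively oriented loop at distance $1$ from $(-\infty,0]$. Put
\[
\delta=\frac1\kappa,\qquad \sigma(t)=\frac{\sinh(t/2)}{t/2},\qquad G(u,v)=e^{-u-v}I_a(2\sqrt{uv}),
\]
and note that $G$ is $(uv)^{a/2}$ times an entire function.

\begin{proposition}\label{P1}
For $\kappa\ge1$, and with $\sigma=\sigma(\delta s)$,
\begin{equation}\label{loop}
K(y,z)=\frac14\int_\Hk\frac{ds}{2\pi i}\,\frac{e^s}{(s\sigma)^2}\,e^{-\delta(y+z)\tanh(\delta s/4)/8}\,G\Bigl(\frac y{4s\sigma},\frac z{4s\sigma}\Bigr).
\end{equation}
The function $(yz)^{-a/2}K$ has an even expansion. The term $K_j$ of order $\kappa^{-2j}$ in $K$ is obtained as follows. Take the coefficient of $\delta^{2j}$ in
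\begin{equation}\label{symbol}
\exp\Bigl(-(\Theta+1)\Bigl(\frac{\delta^2s^2}{24}-\frac{\delta^4s^4}{2880}+\cdots\Bigr)-(y+z)\Bigl(\frac{\delta^2s}{32}-\frac{\delta^4s^3}{1536}+\cdots\Bigr)\Bigr),
\end{equation}
where the two series are those of $\log\sigma(\delta s)$ and $\frac\delta8\tanh(\delta s/4)$. Write the powers of $y+z$ on the left, replace $s^k$ by $\Theta(\Theta-1)\cdots(\Theta-k+1)$, and apply the result to $K_0$.
\end{proposition}

\begin{proof}
The sum $\sum_{j<N}\varphi_j(x)\varphi_j(x')$ is the coefficient of $q^{N-1}$ in $(1-q)^{-1}\sum_j\varphi_j(x)\varphi_j(x')q^j$. By \eqref{HH} with $q=e^{-t}$, this function of $q$ is analytic off $[1,\infty)$ and is ${\rm O}(|q|^{-a-2})$ at infinity away from the cut. The circle in Cauchy's formula can therefore be opened into a loop around $[1,\infty)$, which we parametrise by $q=e^{-\delta s}$, $s\in\Hk$. The powers of $e^t$ combine to $e^{(N+a/2)t}=e^s$. Since $\coth(t/2)=1/\sinh(t/2)+\tanh(t/4)$, we obtain \eqref{loop}.

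The functions $\sigma(t)^{-1}$, $\sigma(t)^{-a-2}$ and $\tanh(t/4)$ are bounded and analytic for $|{\rm Im}\,t|\le2$, so each of their derivatives is bounded for $|{\rm Im}\,t|\le1$. Also $|s|\ge1$ on $\Hk$. Hence, with $(yz)^{a/2}$ removed, the $m$-th derivative of the integrand in $\delta$ is ${\rm O}(|e^s||s|^m)$, uniformly for $\delta\in[-1,1]$ and bounded complex $y,z$. The integrand is even in $\delta$, so Taylor's theorem gives the even expansion.

To identify the terms, note that dividing both arguments of $G$ by $\sigma$ amounts to applying $\sigma^{-\theta_y-\theta_z}$ to $G$. Together with the factor $\sigma^{-2}$ this gives $\sigma^{-\Theta-1}$, and so \eqref{symbol}. Finally, setting $\delta=0$ and rescaling $s$ shows that
\[
\lambda K_0(\lambda y,\lambda z)=\frac14\int_\Hk\frac{ds}{2\pi i}\,\frac{e^{\lambda s}}{s^2}\,G\Bigl(\frac y{4s},\frac z{4s}\Bigr).
\]
Differentiating $k$ times at $\lambda=1$, we see that a factor $s^k$ in the integrand produces the operator $\Theta(\Theta-1)\cdots(\Theta-k+1)$.
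\end{proof}

\subsection{The first two corrections}

\begin{corollary}\label{C1}
We have $K_1=\D K_0$, and \eqref{U01} and \eqref{U2} hold.
\end{corollary}

\begin{proof}
From \eqref{symbol},
\begin{equation}\label{K1}
K_1=-\Bigl(\tfrac1{24}\Theta(\Theta-1)^2+\tfrac1{12}\Theta(\Theta-1)+\tfrac1{32}(y+z)\Theta\Bigr)K_0 .
\end{equation}
For any $g$ we have $X\bigl((y-z)^{-1}g\bigr)=(y-z)^{-1}(y\theta_y+z\theta_z)g$. Thus \eqref{K0} and Bessel's equation give
\begin{align*}
XK_0&=\theta J\otimes\theta J+\tfrac14(y+z-a^2)\,J\otimes J,\\
\Theta(\Theta-1)^2K_0&=\tfrac12\,\theta J\otimes\theta J+\tfrac1{16}(2a^2-y-z)\,J\otimes J=\Bigl(\tfrac12X+\bigl(a^2-\tfrac34(y+z)\bigr)\Theta\Bigr)K_0 .
\end{align*}
Substituting in \eqref{K1} gives $K_1=\D K_0$.

Now set $z=y$, so that $\Theta=\theta+1$. The formula for $r_0$ is the diagonal of \eqref{K0}. Put $u_k=\theta^kJ^2$, so that $\Theta r_0=u_0/4$, and put $A=a^2-y$. Bessel's equation gives in turn
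\begin{gather*}
u_1=\sqrt y\,JJ',\qquad u_2=\tfrac12(yJ'^2+AJ^2),\qquad u_3=Au_1-\tfrac12yu_0,\\
u_4=Au_2-\tfrac32yu_1-\tfrac12yu_0,\qquad u_5=-\tfrac52yu_2+(A^2-2y)u_1-\tfrac12y(A+1)u_0 .
\end{gather*}
By \eqref{K1}, $-192\,r_1=2u_2+4u_1+3yu_0$, which is \eqref{U01}. The coefficient of $\delta^4$ in \eqref{symbol} is
\[
\tfrac1{5760}(\Theta+1)(5\Theta+7)s^4+\tfrac1{768}\,y(2\Theta+3)s^3+\tfrac1{512}\,y^2s^2 .
\]
Therefore
\begin{align*}
92160\,r_2&=\bigl(4(\theta+2)(5\theta+12)\theta(\theta-1)(\theta-2)+30y(2\theta+5)\theta(\theta-1)+45y^2\theta\bigr)u_0\\
&=20u_5+28u_4+(60y-128)u_3+(90y-112)u_2+(45y^2-150y+192)u_1\\
&=\bigl(28(a^2-4)+12y\bigr)u_2+\bigl(20a^4-128a^2+192+(20a^2-104)y+5y^2\bigr)u_1\\
&\quad+y(40-10a^2-20y)u_0 ,
\end{align*}
which is \eqref{U2}.
\end{proof}

\section{The LOE and LSE hard edge densities}\label{S3}

In this section $n=N-1$ for $\beta=1$ and $n=2N$ for $\beta=4$, so that $\kappa=n+(a+1)/2$ in both cases. We write $L_j=L_j^{(a)}$, $w_1=x^{(a-1)/2}e^{-x/2}$ and $F\wedge G=F\otimes G-G\otimes F$. On a function of one variable, $\theta$ is $x\partial_x=y\partial_y$.

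\subsection{Previously established results}

Let $\varepsilon e(x)=\frac12\int_0^\infty\sgn(x-t)e(t)\,dt$, and define the skew product $\langle e,\tilde e\rangle=\int_0^\infty e\,\varepsilon\tilde e\,dx$. Suppose that $e_1,\dots,e_{2M}$ satisfy $\langle e_{2i-1},e_{2i}\rangle=2$, and that all other products $\langle e_i,e_j\rangle$ with $i<j$ vanish. Suppose also that one of the following holds.
\begin{itemize}
\item $\beta=1$, $N=2M$, and the $e_i/w_1$ span the polynomials of degree less than $N$.
\item $\beta=1$, $N=2M-1$, the $e_i/w_1$ with $i\le N$ span the same polynomials, and $e_{2M}$ is a point mass at $\infty$, normalised so that $\varepsilon e_{2M}=1$.
\item $\beta=4$, $N=M$, and the $\varepsilon e_i/(xw_1)$ span the polynomials of degree less than $2N$.
\end{itemize}
Put $Q=\frac12\sum_i\varepsilon e_{2i-1}\wedge\varepsilon e_{2i}$, regarded as a function of weight $0$ of the scaled variables $(y,z)$. The standard Pfaffian formula then reads
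\begin{equation}\label{Pf}
\rho_{(k)}=c^k\Pf\left[\begin{pmatrix}\partial_y\partial_zQ&\partial_yQ\\ \partial_zQ&Q-\frac\nu2\sgn(y-z)\end{pmatrix}(y_i,y_j)\right]_{i,j=1}^k .
\end{equation}
See \cite{TW98} and \cite[Ch.~6]{Fo10}. The form used here is \cite[Th.~1.1 and Cor.~1.3]{Ra00}, applied for odd $N$ to $(0,\infty]$ with an atom at $\infty$.

We also use that
\begin{equation}\label{gamma}
g_\tau:=\Bigl(\frac2\kappa\Bigr)^{\tau}\,\frac{\Gamma((\kappa+1+\tau)/2)}{\Gamma((\kappa+1-\tau)/2)}=1-\frac{\tau(\tau^2-1)}{6\kappa^2}+\cdots
\end{equation}
has an asymptotic expansion in powers of $\kappa^{-2}$ for each fixed $\tau$ \cite{Fi66}.

\subsection{The dilation derivative of the kernel}

\begin{proposition}\label{P2}
Let $F(y)=\kappa^{-a}\sqrt y\,(y/4)^{a/2}e^{-y/(8\kappa)}L_n(y/(4\kappa))$. For $\beta=1,4$ and every $N$,
\begin{equation}\label{wedge}
4\,\Theta Q=\bigl(g_{(1-a)/2}F\bigr)\wedge W,\qquad W(y)=\nu-\frac12\,g_{-(1+a)/2}\int_0^y\Bigl(1-\frac t{8\kappa^2}\Bigr)F(t)\,\frac{dt}t .
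\end{equation}
\end{proposition}

\begin{proof}
Set $\psi_{-1}=0$ and, for $j\ge0$,
\[
\alpha_j=\frac{2^{(1-a)/2}\,\Gamma(j/2+1)}{\Gamma((j+a+1)/2)},\qquad \psi_j=\alpha_jw_1L_j,\qquad \chi_j=\frac{2\alpha_{j+1}}{j+1}\,xw_1L_j .
\]
The Laguerre recurrences give $2(xw_1L_j)'=w_1\bigl((j+1)L_{j+1}-(j+a)L_{j-1}\bigr)$. Together with orthogonality, and the duplication formula in the form $\alpha_j\alpha_{j+1}=(j+1)!/\Gamma(j+a+1)$, this yields
\[
\chi_j'=\psi_{j+1}-\psi_{j-1},\qquad \int_0^\infty\psi_j\chi_k\,dx=2\delta_{jk}.
\]
Since $\int_0^\infty\psi_0=2$, and $\chi_j$ vanishes at $0$ and $\infty$, the integral of $\psi_j$ is $2$ for even $j$ and $0$ for odd $j$. With $P_j=\varepsilon\psi_j$ we also have $\varepsilon\chi_j'=\chi_j=P_{j+1}-P_{j-1}$.

Take as the $e_i$ the pairs $(\psi_j,\chi_j')$ for $j=n-1,n-3,\dots\ge0$. If $\beta=1$ and $n$ is even, add the pair formed by $\psi_n$ and the point mass. For $j,k$ of equal parity,
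\[
\langle\psi_j,\chi_k'\rangle=2\delta_{jk},\qquad\langle\chi_j',\chi_k'\rangle=0,\qquad\langle\psi_j,\psi_k\rangle=\int_0^\infty\psi_j(P_k-P_j)\,dx=0,
\]
the last because $P_k-P_j$ is a combination of $\chi_l$ of the other parity. For even $n$ the indices $j$ are odd, so $P_j=\chi_0+\chi_2+\dots+\chi_{j-1}$ and $\psi_j,\chi_j'$ have integral zero. The added pair is thus skew orthogonal to the others. The $e_i$ are therefore linearly independent, and counting degrees gives the spanning conditions. Hence
\[
2Q=\sum_jP_j\wedge\chi_j+\nu\,\mathbf 1_{n\ {\rm even}}\,P_n\wedge1 .
\]

Now $\theta P_j=x\psi_j$ is a multiple of $\chi_j$, and $P_j-P_{j-2}$ is a multiple of $x\psi_{j-1}$. Consequently
\[
\Theta(P_j\wedge\chi_j)=P_j\wedge x(\psi_{j+1}-\psi_{j-1})=P_j\wedge x\psi_{j+1}-P_{j-2}\wedge x\psi_{j-1},
\]
where the last term is zero for $j=0,1$. The sum telescopes, and in every case we get
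\[
2\,\Theta Q=x\psi_n\wedge\Bigl(\nu-\int_0^x\psi_{n-1}\Bigr).
\]
Adding a multiple of $\chi_n$ to the second factor changes nothing, so we may replace $\psi_{n-1}$ by
\[
\psi_{n-1}+\tfrac12\chi_n'=\tfrac12(\psi_{n-1}+\psi_{n+1})=\frac{\alpha_{n+1}}{n+1}\Bigl(\kappa-\frac x2\Bigr)w_1L_n ,
\]
using the three term recurrence. It remains to substitute $xw_1L_n=\frac12\kappa^{(a-1)/2}F$, $\alpha_n=\kappa^{(1-a)/2}g_{(1-a)/2}$ and $\alpha_{n+1}/(n+1)=\kappa^{-(1+a)/2}g_{-(1+a)/2}$.
\end{proof}

\subsection{The first correction}

Put $\eta=(a+1)/2$, $f=\sqrt y\,J$, $W_0=\JI$ and $p=-(y+2b)/48$. All that is needed about Bessel functions below is
\begin{equation}\label{fW}
\theta(\theta-1)f=\tfrac14(b-y)f,\qquad\theta W_0=-\tfrac12f .
\end{equation}

\begin{proposition}\label{P3}
We have $Q=y^\eta U(y)-z^\eta U(z)+(yz)^\eta V(y,z)$, where $U,V$ are entire and have even expansions. The first two terms of $Q=Q_0+\kappa^{-2}Q_1+\cdots$ satisfy
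\[
4\,\Theta Q_0=f\wedge W_0,\qquad Q_1=\D Q_0 .
\]
\end{proposition}

\begin{proof}
Repeat the proof of Proposition \ref{P1} with the generating function $\sum_jL_j(x)q^j=(1-q)^{-a-1}e^{-xq/(1-q)}$. It gives
\[
F(y)=\sqrt y\,\Bigl(\frac y4\Bigr)^{a/2}\int_\Hk\frac{ds}{2\pi i}\,\frac{e^s}{(s\sigma)^{a+1}}\exp\Bigl(-\frac y{4s\sigma}-\frac{\delta y}8\tanh\frac{\delta s}4\Bigr),
\]
and shows that $y^{-\eta}F$ has an even expansion. At $\delta=0$ this is Schl\"afli's integral for $f$. The function $Q$ is continuous and vanishes at $(0,0)$, so $Q(y,z)=\int_0^1(\Theta Q)(\lambda y,\lambda z)\,d\lambda/\lambda$. The first assertion and the formula for $\Theta Q_0$ now follow from \eqref{gamma} and \eqref{wedge}.

At order $\delta^2$ the integrand of $F$ acquires the factor $-(a+1)s^2/24-ys/48$. Let $\mu=(a-1)/2$. Replacing $e^s$ by $e^{\lambda s}$ at $\delta=0$ gives $\lambda^\mu f(\lambda y)$. Thus $s$ produces $(\theta+\mu)f$, and by \eqref{fW} $s^2$ produces
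\[
(\theta+\mu)(\theta+\mu-1)f=\bigl(2\mu(\theta+\mu)-y/4\bigr)f .
\]
Collecting terms, and using \eqref{gamma}, we have up to ${\rm O}(\kappa^{-4})$
\[
F=f+\frac1{\kappa^2}\Bigl(p\theta+\frac{y-(a-1)b}{48}\Bigr)f,\qquad g_{(1-a)/2}=1+\frac{(a-3)b}{48\kappa^2},\qquad g_{-(1+a)/2}=1+\frac{(a+3)b}{48\kappa^2}.
\]
The correction to the first factor of \eqref{wedge} is therefore $p\theta f+(y-2b)f/48$. The correction $W_1$ to the second factor vanishes at $0$, and by \eqref{fW}
\[
-2\theta W_1=\Bigl(p\theta+\frac{4b-5y}{48}\Bigr)f=\theta\Bigl(pf+\frac{(\theta-1)f}3\Bigr),\qquad\text{so}\qquad W_1=p\theta W_0-\frac{(\theta-1)f}6 .
\]
With $\Lambda=p(y)\theta_y+p(z)\theta_z=-(X+2b\Theta)/48$, it follows that
\begin{equation}\label{Q1}
4\,\Theta Q_1=\Lambda(f\wedge W_0)+\tfrac1{48}\bigl((y-2b)f\bigr)\wedge W_0-\tfrac16f\wedge\theta f .
\end{equation}

To compare this with $\D=\Lambda-\frac16\Theta(\Theta-1)$, we use the identities
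\begin{equation}\label{ids}
\Theta(\Theta-1)(f\wedge W_0)=\tfrac14\bigl((b-y)f\bigr)\wedge W_0+\tfrac12f\wedge\theta f,\qquad 4XQ_0=(yf)\wedge W_0+4f\wedge\theta f .
\end{equation}
The first is Leibniz's rule and \eqref{fW}. For the second, apply $\Theta-1$ and use $(\Theta-1)X=X\Theta$. By \eqref{fW}, both sides become $(y\theta f)\wedge W_0-\frac12f\wedge(yf)$. Their difference is thus homogeneous of degree one. At $(\lambda y,\lambda z)$ it is ${\rm O}(\lambda^{1+\eta})$ as $\lambda\to0$, so it is zero.

Since $\Theta\Lambda=\Lambda\Theta-X/48$, we have
\[
4\,\Theta\D Q_0=\Lambda(f\wedge W_0)-\tfrac1{12}XQ_0-\tfrac16\Theta(\Theta-1)(f\wedge W_0),
\]
and by \eqref{ids} this equals \eqref{Q1}. Both $Q_1$ and $\D Q_0$ vanish at the origin, so they are equal.
\end{proof}

\begin{corollary}\label{C2}
Equations \eqref{O0} and \eqref{O1} hold.
\end{corollary}

\begin{proof}
By \eqref{Pf}, $R_j:=yr_j/c$ is the value of $\theta_yQ_j$ at $z=y$. Proposition \ref{P3} and \eqref{fW} give
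\[
4\theta R_0=W_0\theta f+\tfrac12f^2,\qquad 16\,\theta(\theta-1)R_0=(b-y)fW_0+2f(\theta-1)f .
\]
Since $\theta\bigl((y-a^2)J^2+yJ'^2\bigr)=f^2$, the first equation integrates to $4R_0=(y-a^2)J^2+yJ'^2+fW_0$, which is \eqref{O0}. The relation $Q_1=\D Q_0$ becomes
\[
48R_1=-(y+2b)\theta R_0-yR_0-8\,\theta(\theta-1)R_0 .
\]
Inserting the above expressions, with $\theta f=\frac12(\sqrt y\,J+yJ')$, gives \eqref{O1}.
\end{proof}

\section{The correlations and the generating function}\label{S4}

Corollaries \ref{C1} and \ref{C2} give part (iii) of Theorem \ref{T}. The rest is proved for the three ensembles together.

\begin{proof}[Proof of parts {\rm (i)} and {\rm (ii)} of Theorem \ref{T}]
Let $\mathcal K$ stand for $K$ or $Q$, and write $\rho_{(k)}=\Phi[\mathcal K]$ for the determinant or the Pfaffian \eqref{Pf}. Take out the factor $\prod_iy_i^{(a-1)/2}$. By Propositions \ref{P1} and \ref{P3}, for bounded $y_i$ each matrix entry is then a polynomial of degree less than $m$ in $h=\kappa^{-2}$ with bounded coefficients, plus $h^m$ times a bounded remainder. Hold the remainders fixed and let $h$ be complex. Hadamard's inequality bounds the determinant or Pfaffian by $C^kk^{k/2}$ for $|h|\le1$. Cauchy's estimate then bounds the error after $m$ terms by $2|h|^mC^kk^{k/2}$ for $|h|\le\frac12$. Since $(a-1)/2>-1$ and $\sum_kC^kk^{k/2}/k!$ converges for every $C$, this can be integrated and summed in \eqref{E}. This proves (i).

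Let $\Phi'$ and $\Phi''$ be the first two derivatives of $\Phi$ at $\mathcal K_0$, so that $\rho_{(k),1}=\Phi'(\mathcal K_1)=\Phi'(\D\mathcal K_0)$. When an increasing change of variables acts on $\mathcal K$ with its weight, it acts on $\Phi[\mathcal K]$ with weight $1$, because $\sgn(y-z)$ is unchanged. Differentiating along the two flows gives
\begin{gather*}
X\rho_{(k),0}=\Phi'(X\mathcal K_0),\qquad\Theta\rho_{(k),0}=\Phi'(\Theta\mathcal K_0),\\
\Theta^2\rho_{(k),0}=\Phi'(\Theta^2\mathcal K_0)+\Phi''(\Theta\mathcal K_0,\Theta\mathcal K_0).
\end{gather*}
The direction $\Theta K_0=\frac14J\otimes J$ adds a matrix of rank one inside the determinant. The direction $\Theta Q_0=\frac14f\wedge W_0$ adds a matrix $uv^T-vu^T$ inside the Pfaffian. A determinant, respectively a Pfaffian, is affine along such a line. The term $\Phi''$ therefore vanishes, and $\rho_{(k),1}=\D\rho_{(k),0}$.

Finally, integration over $(0,y)^k$ turns the action of weight $1$ into the action of weight $0$, and so commutes with $\D$. The Hadamard bound also holds for $X\rho_{(k),0}$, $\Theta\rho_{(k),0}$ and $\Theta^2\rho_{(k),0}$, with an extra factor $k^2$. We may therefore sum over $k$, which gives \eqref{E1}.
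\end{proof}

\begin{remark}\label{R}${}$\\
1.~For $\beta=2$ our scaling is that of \cite{FRS26}. For $\beta=1,4$ the variable used there is $y/2$ and the expansion parameter is $(2\kappa)^{-2}$. The limiting density and its first correction there are thus $2r_0(y)$ and $8r_1(y)$, and the first correction to the generating function is $4\mathcal E_1(y;\xi)$.\\
2.~The polynomials $\beta_2^{\rm L,h}$ and $\gamma_2^{\rm L,h}$ printed in \cite[Prop.~4.9]{FRS26} must be interchanged, after which that result agrees with \eqref{U2}. As a check, for $a=0$ one has $\rho_{(1)}=\frac14-\frac y{16}+{\rm O}(y^2)$ for every $N$. This forces $r_2'(0)=0$, which holds for \eqref{U2} but not for the printed form. Also, for $\beta=4$ the density formulas of \cite{FRS26} omit the factor $c=\frac12$, which amounts to counting each eigenvalue twice. This does not affect the differential relations.\\
3.~By Propositions \ref{P1} and \ref{P3}, the expansion of the density may be differentiated term by term. Substituting it in the linear differential equations of \cite{RF21} therefore justifies the nested equations for the $r_j$ in \cite[Props.~4.5 and 5.3]{FRS26}. Those equations play no part in the proof above.
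\end{remark}

\end{document}
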